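\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Second-order Tracy--Widom approximation for white Wishart matrices via a scalar determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma (2012) showed that the Tracy--Widom law $F_1$ approximates the distribution of the suitably rescaled largest eigenvalue of a real Wishart matrix $W_p(I,n)$ with error $O(\min(n,p)^{-2/3})$, provided that $\min(n,p)$ is even, $n\ne p$ and $n/p\to\gamma\in(0,\infty)$. We give a short proof that needs none of these three conditions.

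On the logarithmic scale, the square of the distribution function is the Fredholm determinant of a scalar kernel built from a single Laguerre function. Replacing this function by the Airy function gives the limit, and Hadamard's inequality bounds the error. A change of sign yields the corresponding result for the smallest eigenvalue.
\end{abstract}

\section{Introduction}

Many multivariate tests reject their null hypothesis when an extreme eigenvalue of the sample covariance matrix is unusually large or small. In high dimensions their $p$-values are commonly taken from a limit law, and so they are only as reliable as that approximation.

The basic null model is an $n\times p$ matrix $X$ of independent $N(0,1)$ entries. Then $A=X'X\sim W_p(I,n)$ is a white Wishart matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. Johnstone \cite{J01} proved that, when $n/p\to\gamma\in(0,\infty)$, the rescaled $\lambda_1$ converges in distribution to the orthogonal Tracy--Widom law $F_1$ \cite{TW96}. El Karoui \cite{EK03} allowed $\gamma=0$ and $\gamma=\infty$.

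Ma \cite{Ma} showed that the error is $O((n\wedge p)^{-2/3})$ if the rescaling constants are computed from $n-\frac12$ and $p-\frac12$. Here $n\wedge p=\min(n,p)$ is assumed to be even. He also treated $\log\lambda_p$. Rates of this order are known for complex Wishart matrices \cite{EK06}, Jacobi ensembles \cite{J08} and Gaussian ensembles \cite{JM}. More recently, Bornemann \cite{Bo} and Liu, Mao and Zhang \cite{LMZ} obtained higher-order expansions in unitary ensembles. The orthogonal expansions in \cite{Bo} rest on additional hypotheses, and we know of no proof of Ma's theorem other than the original one.

That proof has two sources of difficulty. First, it uses the $2\times2$ matrix kernel of Tracy and Widom \cite{TW05}. This requires weighted Hilbert spaces, regularized determinants, operator norm estimates and asymptotics for derivatives. Second, the kernel contains two Laguerre functions with different turning points. These produce errors of order $(n\wedge p)^{-1/3}$, which must be shown to cancel.

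In this paper we avoid both difficulties. Following Forrester and Rains \cite{FR} and Forrester \cite{F00}, we represent the square of the distribution function by a scalar kernel. Our main observation is that this kernel has a closed form, \eqref{eq:K} below, in terms of \emph{one} Laguerre function, whose turning points are exactly $(\sqrt{n-1/2}\pm\sqrt{p-1/2})^2$. No error of order $(n\wedge p)^{-1/3}$ then arises, and a pointwise Airy approximation to this function is all that is needed.

Section~\ref{sec:main} states the results and lists what the proof borrows. Sections~\ref{sec:large} and~\ref{sec:small} treat the largest and the smallest eigenvalue. They use the Airy approximation, which is proved in Section~\ref{sec:lag}. Several constants are evaluated in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Main theorems}

Write $k_-=k-\frac12$. The rescaling constants of \cite{Ma} are
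\[
\mu^\pm=\bigl(\sqrt{n_-}\pm\sqrt{p_-}\bigr)^2,\qquad
\sigma^\pm=\bigl(\sqrt{n_-}\pm\sqrt{p_-}\bigr)\Bigl(\frac1{\sqrt{p_-}}\pm\frac1{\sqrt{n_-}}\Bigr)^{1/3},\qquad
\tau^\pm=\frac{\sigma^\pm}{\mu^\pm},
\]
where $\sigma^-$ and $\tau^-$ are used only for $n>p$. In both theorems, $N_0(\cdot)$ and $C(\cdot)$ are functions of $s_0$ alone, and $C(\cdot)$ is continuous and non-increasing.

\begin{theorem}\label{thm:large}
Let $A\sim W_p(I,n)$ and $s_0\in\mathbb R$. If $n\wedge p\ge N_0(s_0)$, then for all $s\ge s_0$,
\[
\bigl|P\{\lambda_1\le\mu^++\sigma^+s\}-F_1(s)\bigr|\le C(s_0)\,(n\wedge p)^{-2/3}\e^{-s/2}.
\]
\end{theorem}

For the smallest eigenvalue, put $\nu^-=\log\mu^-+(\tau^-)^2/8$ and $G_1(s)=1-F_1(-s)$.

\begin{theorem}\label{thm:small}
Let $A\sim W_p(I,n)$ and $s_0\in\mathbb R$. If $p\wedge(n-p)\ge N_0(s_0)$, then for all $s\ge s_0$,
\[
\bigl|P\{\log\lambda_p\le\nu^--\tau^-s\}-G_1(-s)\bigr|\le C(s_0)\,\bigl(p\wedge(n-p)\bigr)^{-2/3}\e^{-s}.
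\]
\end{theorem}

Theorem~\ref{thm:large} contains Theorem~1 of \cite{Ma}. It also covers odd dimensions and square matrices, for which \cite{Ma} gave numerical evidence, and it is uniform in $n/p$. If $n/p\to\gamma>1$, then $p\wedge(n-p)$ is of order $p$. Theorem~\ref{thm:small} therefore gives Theorem~2 of \cite{Ma} for both parities, with a constant depending on the fixed $\gamma$.

\subsection{Discussion}

\paragraph{Results quoted.}
We use the Wishart eigenvalue density \cite{Mu} and textbook formulas for the Laguerre, Airy and gamma functions \cite{Sz,Ol}. Beyond these, we quote de Bruijn's integration formula, the properties \eqref{eq:F1} and \eqref{eq:F1tail} of the limit law, and the Gaussian tail bound \eqref{eq:DS}. Each is stated where it is needed. No estimate is taken from \cite{Ma}, and no asymptotic result on Laguerre polynomials is assumed.

\paragraph{Origin of the ideas.}
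Forrester and Rains \cite{FR} showed that alternate points of two superimposed orthogonal ensembles form a determinantal process. Its kernel is a unitary kernel plus a rank one term, which is given as an infinite series in \cite[Section~2]{F00}. Our kernel is a closed form of theirs, and we derive it directly. A related reduction of Pfaffians to scalar determinants appears in \cite{KL}.

Integrating a kernel along the diagonal direction is a device of Tracy and Widom \cite{TW96}, and Ma used it on the logarithmic scale for $\lambda_p$. Section~\ref{sec:lag} is a self-contained instance of the Liouville--Green method \cite[Chapter~11]{Ol}, with the normalization fixed at infinity as in \cite{J01,EK06}. At the upper edge, our parameter $\eps$ is the expansion parameter of \cite{Bo}.

\section{The largest eigenvalue}\label{sec:large}

We first find an exact scalar determinant for the squared distribution function. We then compare its kernel pointwise with the limiting kernel, and finally return from the logarithmic to the linear scale.

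The nonzero eigenvalues of $X'X$ and $XX'$ agree, and $\mu^+,\sigma^+$ are symmetric in $n$ and $p$. So we assume $n\ge p\ge2$. Until Section~\ref{sec:pf} we carry a sign $\pm$. The upper sign refers to $\lambda_1$. The lower sign, for which we assume $n>p$, will be used for $\lambda_p$.

It suffices to consider $s_0=-k$, $k=0,1,\dots$. Indeed, the resulting constants $C_k$ may be taken increasing, and we can then interpolate linearly between the values $C(-k)=C_{k+1}$, keeping $C(\cdot)$ constant on $[0,\infty)$. From now on, $C$ and the constants in $O(\cdot)$ depend on $s_0$ at most.

\subsection{Rescaling}

Set $a=n-p$, $m=p-1$ and
\[
\alpha=\sqrt{n_-},\qquad \beta=\pm\sqrt{p_-},\qquad \mu=\mu^\pm=(\alpha+\beta)^2,\qquad
\tau=\pm\tau^\pm,\qquad \eps=\frac{\sigma^\pm}{4\alpha|\beta|}.
\]
Then $\alpha^2-\beta^2=a$, $\alpha^2+\beta^2=2m+a+1$, and
\begin{equation}\label{eq:ident}
\mu\tau=4\alpha\beta\eps,\qquad \alpha\beta\mu\tau^3=1.
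\end{equation}
Let $d=p$ for the upper sign and $d=p\wedge(n-p)$ for the lower sign. Our small parameter is $h=2d^{-2/3}$. By Section~\ref{app:h},
\begin{equation}\label{eq:h}
\eps\le h,\qquad|\tau|\le h.
\end{equation}
Throughout, $x$ and $y$ denote the following functions of $s\in\mathbb R$:
\begin{equation}\label{eq:xy}
y=\frac{\e^{\tau s}-1}{\tau},\qquad x=\mu\e^{\tau s}=\alpha^2+\beta^2+2\alpha\beta(1+2\eps y).
\end{equation}
Let $F$ be the distribution function of the largest of the points $s_i=\tau^{-1}\log(\lambda_i/\mu)$.

The functions
\[
\ph_k(s)=(\mp1)^k\sqrt{\frac{|\tau|\,k!}{(k+a)!}}\;x^{(a+1)/2}\e^{-x/2}L_k^a(x),\qquad k\ge0,
\]
are orthonormal in $L^2(\mathbb R,\mathrm ds)$ and decay at least exponentially at both ends. The eigenvalue density is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|\prod_i\lambda_i^{(a-1)/2}\e^{-\lambda_i/2}$. Hence the $s_i$ have density proportional to $|\det[\ph_k(s_i)]|$, where $0\le k\le m$ and $1\le i\le p$.

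Put $c_k=\frac12|\tau|\sqrt{k(k+a)}$, so that $c_0=0$. The three-term recurrence and the formula $x(L_k^a)'=kL_k^a-(k+a)L_{k-1}^a$ give
\begin{equation}\label{eq:rec}
\tfrac\tau2(x-2k-a-1)\ph_k=c_k\ph_{k-1}+c_{k+1}\ph_{k+1},\qquad
\ph_k'=c_k\ph_{k-1}-c_{k+1}\ph_{k+1}.
\end{equation}
Adding these at $k=m$ and using \eqref{eq:xy}, we obtain
\begin{equation}\label{eq:lower}
\ph_{m-1}=v\ph_m+\frac{\ph_m'}{2c_m},\qquad\text{where}\quad
v=b(1+2\eps y),\quad b=\sqrt{\frac{n_-p_-}{(n-1)(p-1)}}.
\end{equation}

Let $\Phi_k(s)=\int_{-\infty}^s\ph_k$ and $I_k=\Phi_k(\infty)$. Integration of \eqref{eq:rec} gives
\begin{equation}\label{eq:Phi}
\ph_k=c_k\Phi_{k-1}-c_{k+1}\Phi_{k+1}.
\end{equation}
By induction, for odd $k$,
\begin{equation}\label{eq:odd}
\Phi_k+\ph_{k-1}/c_k\in\operatorname{span}\{\ph_l:l<k-1\}.
\end{equation}
Thus $I_k=0$ for odd $k$, while \eqref{eq:Phi} and $I_0>0$ give $I_k>0$ for even $k$. Define
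\[
\psi=\sqrt{2c_m}\,\ph_m,\qquad
\omega=\begin{cases}c_mI_{m-1}^2/2,& m\text{ odd},\\ 2/(c_mI_m^2),& m\text{ even}.\end{cases}
\]
Section~\ref{app:omega} shows that $\omega=1+O(1/p)$.

\subsection{Determinantal laws}

We use the Fredholm determinant only through its series,
\begin{equation}\label{eq:fred}
\det(I-K)_s=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(s,\infty)^k}\det[K(t_i,t_j)]_{i,j=1}^k\dd t_1\cdots\mathrm dt_k.
\end{equation}
The limit law satisfies $F_1(s)^2=\det(I-K_\infty)_s$, where
\begin{equation}\label{eq:F1}
K_\infty(s,t)=\int_0^\infty\Ai(s+z)\Ai(t+z)\dd z+\Ai(s)\Bigl(1-\int_t^\infty\Ai\Bigr);
\end{equation}
see \cite[equation~(3.5)]{F00} and \cite[Section~1]{FS}. The finite sample law has a formula of the same shape.

\begin{proposition}\label{prop:det}
For either parity of $p$, we have $F(s)^2=\det(I-K)_s$, where
\begin{equation}\label{eq:K}
K(s,t)=\int_0^\infty\frac{v(s+z)+v(t+z)}2\,\psi(s+z)\psi(t+z)\dd z
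+\psi(s)\Bigl(\sqrt\omega-\int_t^\infty\frac{v+\omega}2\,\psi\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a $p\times p$ determinant.}
Let $\Phi=(\Phi_0(s),\dots,\Phi_m(s))^T$, and define the skew-symmetric matrix
\[
M_{kl}=\int_{-\infty}^s\int_{-\infty}^s\operatorname{sgn}(t-t')\,\ph_k(t)\ph_l(t')\dd t\dd t',\qquad 0\le k,l\le m.
\]
By de Bruijn's formula \cite{dB}, the square of the integral of $\det[\ph_k(s_i)]$ over $s_1<\dots<s_p\le s$ equals
\[
\det M\quad(p\text{ even}),\qquad
\det\begin{pmatrix}M&\Phi\\-\Phi^T&0\end{pmatrix}=\Phi^T\operatorname{adj}(M)\,\Phi\quad(p\text{ odd}).
\]
Both expressions equal $\det(M+\Phi\Phi^T)=\det M+\Phi^T\operatorname{adj}(M)\Phi$, because $\operatorname{adj}(M)$ is skew-symmetric for even $p$ and $\det M=0$ for odd $p$. The entries of $M+\Phi\Phi^T$ are $2\int_{-\infty}^s\ph_k\Phi_l$. Since the integrand $\det[\ph_k(s_i)]$ has constant sign on the ordered sector,
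\begin{equation}\label{eq:gram}
F(s)^2=\text{const}\cdot\det\Bigl[\int_{-\infty}^s\ph_k\Phi_l\Bigr]_{k,l=0}^m .
\end{equation}

\emph{Step 2: a dual basis.}
Put $g_l=\ph_l$ for $l<m$, and
\[
g_m=c_m(\Phi_{m-1}+\omega\Phi_m).
\]
By \eqref{eq:Phi}, all of these lie in the span of $\Phi_0,\dots,\Phi_m$. Writing $\langle f,g\rangle=\int_{\mathbb R}fg$, we claim that $\langle\ph_k,g_l\rangle=\delta_{kl}$ for $k,l\le m$.

Only $l=m$ needs proof. We must show that $\langle f,g_m\rangle=\langle f,\ph_m\rangle$ for every $f$ in the span of $\ph_0,\dots,\ph_m$. Let $j$ be the even one of $m-1$ and $m$. Then $\ph_0',\dots,\ph_{m-1}',\ph_j$ is a basis of this span, since the derivatives are linearly independent and have integral zero, while $I_j>0$. For $k<m$, integration by parts and \eqref{eq:rec} give
\[
\langle\ph_k',g_m\rangle=-c_m\delta_{k,m-1}=\langle\ph_k',\ph_m\rangle .
\]
For $\ph_j$, we use $\langle\ph_j,\Phi_j\rangle=I_j^2/2$ and \eqref{eq:odd}:
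\[
\langle\ph_m,g_m\rangle=c_m\omega I_m^2/2=1\quad(m\text{ even}),\qquad
\langle\ph_{m-1},g_m\rangle=c_mI_{m-1}^2/2-\omega=0\quad(m\text{ odd}).
\]
This proves the claim.

In particular, $g_0,\dots,g_m$ is a basis of the span of the $\Phi_l$, so we may replace $\Phi_l$ by $g_l$ in \eqref{eq:gram}. Letting $s\to\infty$ shows that the new constant is $1$. By the Cauchy--Binet formula,
\[
F(s)^2=\det\Bigl[\delta_{kl}-\int_s^\infty\ph_kg_l\Bigr]=\det(I-K)_s,
\qquad K(s,t)=\sum_{k=0}^m\ph_k(s)g_k(t).
\]

\emph{Step 3: closed form.}
For either parity, $g_m(\infty)=\sqrt{2c_m\omega}$. By \eqref{eq:lower}, $g_m'=\frac12\ph_m'+c_m(v+\omega)\ph_m$. Hence
\[
g_m(t)=\tfrac12\ph_m(t)+\sqrt{2c_m}\Bigl(\sqrt\omega-\int_t^\infty\frac{v+\omega}2\,\psi\Bigr).
\]
So $K$ is the sum of the second term in \eqref{eq:K} and
\[
\bar K(s,t)=\sum_{k<m}\ph_k(s)\ph_k(t)+\tfrac12\ph_m(s)\ph_m(t).
\]
Apply $\partial_s+\partial_t$. By \eqref{eq:rec}, the sum over $k<m$ telescopes to
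$-c_m[\ph_{m-1}(s)\ph_m(t)+\ph_m(s)\ph_{m-1}(t)]$. When we substitute \eqref{eq:lower}, the terms containing $\ph_m'$ cancel the derivative of $\frac12\ph_m(s)\ph_m(t)$. This leaves
\[
(\partial_s+\partial_t)\bar K(s,t)=-\tfrac12\bigl(v(s)+v(t)\bigr)\psi(s)\psi(t).
\]
As $\bar K(s+z,t+z)\to0$ when $z\to\infty$, it follows that $\bar K$ is the first term in \eqref{eq:K}.
\end{proof}

\subsection{Laguerre asymptotics and determinant bounds}

Formula \eqref{eq:K} turns into \eqref{eq:F1} when $\psi$ and $v\psi$ are replaced by $\Ai$, and $\omega$ by $1$. The cost of this replacement is given by the next result, which is proved in Section~\ref{sec:lag}.

\begin{proposition}\label{prop:airy}
For $d$ large enough and all $s\ge s_0$,
\[
|\psi(s)-\Ai(s)|+|v(s)\psi(s)-\Ai(s)|\le Ch\,\e^{-s}.
\]
\end{proposition}

We also need the following facts about the limit:
\begin{equation}\label{eq:F1tail}
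F_1(s_0)>0,\qquad 0\le F_1'(s)\le C\e^{-s}\quad(s\ge s_0).
\end{equation}
They are immediate from the representation $F_1(s)=\exp\{-\frac12\int_s^\infty[w(t)+(t-s)w(t)^2]\dd t\}$ of \cite{TW96}, in which the Painlev\'e~II function $w$ is smooth and asymptotic to $\Ai$ at $+\infty$.

\begin{proposition}\label{prop:log}
For $d$ large enough and all $s\ge s_0$, we have $|F(s)-F_1(s)|\le Ch\,\e^{-s}$.
\end{proposition}

\begin{proof}
We have $|\Ai(s)|\le C\e^{-s}$ and $\omega=1+O(h)$. Comparing \eqref{eq:K} with \eqref{eq:F1} and using Proposition~\ref{prop:airy}, we get, for $s,t\ge s_0$,
\[
|K(s,t)|+|K_\infty(s,t)|\le C\e^{-s},\qquad |K(s,t)-K_\infty(s,t)|\le Ch\,\e^{-s}.
\]
Change $[K(t_i,t_j)]$ into $[K_\infty(t_i,t_j)]$ one row at a time. By Hadamard's inequality, the two $k\times k$ determinants differ by at most $k\,h\,C^kk^{k/2}\e^{-t_1-\dots-t_k}$ (compare \cite[Section~3.4]{AGZ}). Therefore \eqref{eq:fred} gives
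\[
|F(s)^2-F_1(s)^2|\le h\sum_{k\ge1}\frac{k^{1+k/2}}{k!}\,C^k\e^{-ks}\le Ch\,\e^{-s}.
\]
Now divide by $F(s)+F_1(s)\ge F_1(s_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}\label{sec:pf}

Take the upper sign, write $\sigma=\sigma^+=\mu\tau$, and let $p$ be so large that $\tau|s_0|\le\frac12$. Then
\[
P\{\lambda_1\le\mu+\sigma s\}=F(\tilde s),\qquad \tilde s=\tau^{-1}\log(1+\tau s).
\]

\paragraph{Case $s_0\le s\le1/\tau$.}
Here $0\le s-\tilde s\le\tau s^2$ and $\tilde s\ge2s_0$. Moreover, $\tilde s\ge s\log2\ge2s/3$ if $s\ge0$. Proposition~\ref{prop:log} and \eqref{eq:F1tail}, both applied with $2s_0$ in place of $s_0$, give
\[
|F(\tilde s)-F_1(s)|\le Ch(1+s^2)\e^{-\tilde s}\le Ch\,\e^{-s/2}.
\]

\paragraph{Case $s>1/\tau$.}
Here we bound the two tails separately. By \cite[Theorem~II.13]{DS},
\begin{equation}\label{eq:DS}
P\{\sqrt{\lambda_1}>\sqrt n+\sqrt p+t\}\le\e^{-t^2/2},\qquad t>0.
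\end{equation}
Since $\sigma s>\mu$ and $p\ge2$, we have $(\sqrt n+\sqrt p)^2\le\frac43\mu\le\frac23(\mu+\sigma s)$. Taking $t=(1-\sqrt{2/3})\sqrt{\mu+\sigma s}$ gives $1-F(\tilde s)\le\e^{-\sigma s/60}$. This is at most $\e^{-s}$ for large $p$, because $\sigma\ge p_-^{1/3}$. Also $1-F_1(s)\le C\e^{-s}$ by \eqref{eq:F1tail}. Finally,
\[
\e^{-s}\le\e^{-1/(2\tau)}\e^{-s/2}\le2h\,\e^{-s/2}.
\]
As $h=2p^{-2/3}$, the theorem follows.\qed

\section{The smallest eigenvalue}\label{sec:small}

To prove Theorem~\ref{thm:small}, take the lower sign. Now $\tau=-\tau^-<0$, so the largest of the $s_i$ corresponds to $\lambda_p$. Hence
\[
P\{\log\lambda_p\le\nu^--\tau^-s\}-G_1(-s)=F_1(s)-F(s-\tau^-/8).
\]
Since $\tau^-\le h\le2$, we may apply Proposition~\ref{prop:log} and \eqref{eq:F1tail} with $s_0-1$ in place of $s_0$. They bound the right-hand side in absolute value by $Ch\,\e^{-s}$.\qed

\section{Laguerre polynomial asymptotics}\label{sec:lag}

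We now prove Proposition~\ref{prop:airy}, for both signs. The function $u=\e^{-\tau s/2}\psi$ solves a second-order equation close to Airy's. We construct an explicit approximate solution $V$, show that $u/V$ is nearly $1$, and then compare $V$ with $\Ai$.

\subsection{Liouville--Green approach}

The function $u$ is a multiple of $x^{a/2}\e^{-x/2}L_m^a(x)$. Laguerre's equation, together with \eqref{eq:ident} and \eqref{eq:xy}, gives
\begin{equation}\label{eq:ode}
u''=Qu,\qquad Q(s)=\frac{\tau^2}4(x-\mu^+)(x-\mu^-)=y(1+\eps y).
\end{equation}
For $s\ge0$, define
\[
J(s)=\int_0^s\sqrt Q,\qquad \zeta=\bigl(\tfrac32J\bigr)^{2/3},\qquad V=(\zeta')^{-1/2}\Ai(\zeta)>0.
\]
Since $\zeta(\zeta')^2=Q$, differentiation gives
\[
V''=(Q+R)V,\qquad R=(\zeta')^{1/2}\bigl((\zeta')^{-1/2}\bigr)''.
\]
The asymptotics of the Airy function give
\begin{equation}\label{eq:V}
V\le CQ^{-1/4}\e^{-J}\quad(s>0),\qquad V\sim\frac{Q^{-1/4}\e^{-J}}{2\sqrt\pi}\quad(s\to\infty).
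\end{equation}

\begin{lemma}\label{lem:zeta}
There is an absolute constant $\delta\in(0,1)$ such that
\begin{enumerate}
\item[(i)] $Q(s)\ge\frac12(s\wedge h^{-1})$ for $s\ge0$;
\item[(ii)] $\zeta(0)=0$, $\zeta'(0)=1$, and $\zeta'\ge\delta$, $|\zeta''|\le Ch$ on $[0,1/h]$;
\item[(iii)] $\int_0^\infty|R|\,Q^{-1/2}\le Ch^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\tau/h\in[-1,1]$ and $\kappa=\eps/h\in[0,1]$, and let
\[
Y(t)=\int_0^t\e^{\eta z}\dd z,\qquad q=Y(1+\kappa Y),\qquad
Z(t)=\Bigl(\frac32\int_0^t\sqrt q\Bigr)^{2/3},\qquad \rho=(Z')^{1/2}\bigl((Z')^{-1/2}\bigr)''.
\]
Then $Q(s)=q(hs)/h$, $\zeta(s)=Z(hs)/h$ and $R(s)=h^2\rho(hs)$. Part (i) follows from $q\ge Y\ge1-\e^{-t}\ge\frac12(t\wedge1)$.

The function $\hat q=q/t$ is smooth and positive on the compact set of $(t,\eta,\kappa)$ with $0\le t\le1$, and it equals $1$ at $t=0$. The same is therefore true of
\[
\frac{Z(t)}t=\Bigl(\frac32\int_0^1\sqrt{z\,\hat q(zt)}\dd z\Bigr)^{2/3}
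\qquad\text{and of}\qquad Z'=\sqrt{q/Z}.
\]
This proves (ii), and shows that $\rho$ is uniformly bounded on $[0,1]$.

Part (iii) says that $\int_0^\infty|\rho|\,q^{-1/2}\le C$. The range $[0,1]$ contributes $O(1)$ by what we have just shown. For $t\ge1$, differentiating $(Z')^{-1/2}=q^{-1/4}Z^{1/4}$ gives
\[
\rho=\frac5{16}\Bigl(\frac{q'}q\Bigr)^2-\frac{q''}{4q}-\frac{5q}{16Z^3}.
\]
In this range $Y\ge\frac12$, $0<Y'=1+\eta Y\le3Y$ and $|Y''|\le Y'$. Thus
\[
0<\frac{q'}q\le\frac{2Y'}Y,\qquad \frac{|q''|}q\le\frac{2Y'}Y+2\Bigl(\frac{Y'}Y\Bigr)^2,
\]
and the first two terms of $\rho$ are $O(Y'/Y)$. Using $q\ge Y$ and $\sqrt q=Z'\sqrt Z$, we obtain
\[
|\rho|\,q^{-1/2}\le C\,Y'Y^{-3/2}+C\,Z'Z^{-5/2}.
\]
The integral of this over $[1,\infty)$ is at most $CY(1)^{-1/2}+CZ(1)^{-3/2}\le C$.
\end{proof}

\subsection{Bound for $|u/V-1|$}

Let $r=u/V$ on $[0,\infty)$. An explicit computation in Section~\ref{app:r} shows that the limit $r(\infty)$ exists and that
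\begin{equation}\label{eq:rinf}
r(\infty)=1+O(1/d).
\end{equation}
In particular, $\|r\|=\sup|r|$ is finite.

The equations for $u$ and $V$ give $(V^2r')'=-RV^2r$. The right-hand side is integrable, by \eqref{eq:V} and Lemma~\ref{lem:zeta}(iii). So $V^2r'$ has a limit at infinity. This limit is zero, because $V\to0$ and $r$ is bounded. Hence
\begin{equation}\label{eq:rprime}
r'(s)=V(s)^{-2}\int_s^\infty RV^2r .
\end{equation}
Recall that $(\Bi/\Ai)'=1/(\pi\Ai^2)$, and that $0<\Ai(z)\Bi(z)\le Cz^{-1/2}$ for $z>0$. It follows that
\[
V(t)^2\int_0^tV^{-2}=\frac{\Ai(\zeta(t))^2}{\zeta'(t)}\int_0^{\zeta(t)}\Ai^{-2}
\le\frac{\pi\Ai(\zeta(t))\Bi(\zeta(t))}{\zeta'(t)}\le CQ(t)^{-1/2}.
\]
Integrating \eqref{eq:rprime} and changing the order of integration, we get
\[
\int_0^\infty|r'|\le C\|r\|\int_0^\infty|R|\,Q^{-1/2}\le Ch^{3/2}\|r\|.
\]
For small $h$, this and \eqref{eq:rinf} imply $\|r\|\le C$. Using the last display again, and \eqref{eq:rprime} at $s=0$ with $V^2\le CQ^{-1/2}$, we conclude that
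\begin{equation}\label{eq:r}
\sup_{s\ge0}|r(s)-1|+|r'(0)|\le Ch.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:airy}}

We first show that
\begin{equation}\label{eq:u}
|u(s)-\Ai(s)|\le Ch\,\e^{-2s},\qquad s\ge s_0.
\end{equation}
For $s\ge0$, by \eqref{eq:r}, it suffices to prove this with $V$ in place of $u$.

\paragraph{Case $0\le s\le1/h$.}
Lemma~\ref{lem:zeta}(ii) gives $\zeta\ge\delta s$, $|\zeta-s|\le Chs^2$ and $|(\zeta')^{-1/2}-1|\le Chs$. Since $\Ai$ and $\Ai'$ decay faster than any exponential,
\[
|V(s)-\Ai(s)|\le Ch(s+s^2)\sup_{z\ge\delta s}\bigl(\Ai(z)+|\Ai'(z)|\bigr)\le Ch\,\e^{-2s}.
\]

\paragraph{Case $s>1/h$.}
By Lemma~\ref{lem:zeta}(i), $Q\ge1/(4h)$ on $[s/2,s]$. For small $h$ this gives $Q(s)\ge1$ and $J(s)\ge3s$. So $V(s)\le C\e^{-3s}$ by \eqref{eq:V}. The same bound holds for $\Ai(s)$, and $\e^{-3s}\le h\,\e^{-2s}$.

\paragraph{Case $s_0\le s<0$.}
By \eqref{eq:r} and Lemma~\ref{lem:zeta}(ii), $u(0)=\Ai(0)+O(h)$ and $u'(0)=\Ai'(0)+O(h)$. On $[s_0,0]$ we have $Q(s)=s+O(h)$. Gronwall's inequality, applied to \eqref{eq:ode} and Airy's equation, gives $u-\Ai=O(h)$ there.

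\medskip
This proves \eqref{eq:u}. Now $b=1+O(1/p)$ and $|y|\le|s|\e^{h|s|}$. So, for $h\le\frac12$ and $s\ge s_0$,
\[
|\e^{\tau s/2}-1|+|v\,\e^{\tau s/2}-1|\le Ch(1+|s|)\e^{3h|s|/2}\le Ch\,\e^{s}.
\]
Since $\psi=\e^{\tau s/2}u$ and $|u|\le C\e^{-2s}$, the proposition follows from \eqref{eq:u}.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

Here we verify the three claims about constants that were used above.

\subsection{Size of $\eps$ and $\tau$}\label{app:h}

We have $\eps=\frac14(|\beta|^{-1}\pm\alpha^{-1})^{4/3}$ and $|\tau|^{-3}=(\alpha+\beta)^2\alpha|\beta|$. Since $\alpha\ge|\beta|$, both $\eps$ and $\tau^+$ are at most $(2p-1)^{-2/3}\le h$.

For the lower sign, $|\tau|^{-3}$ increases with $n$, so it suffices to consider $a\le p$. Then $1\le\alpha/|\beta|\le\sqrt3$, and
\[
|\tau|^{-3}=\frac{a^2\,\alpha|\beta|}{(\alpha+|\beta|)^2}\ge\frac{a^2}8=h^{-3}.
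\]
This proves \eqref{eq:h}.

\subsection{Property of $\omega$}\label{app:omega}

Direct integration gives $I_0=(|\tau|\,a!)^{-1/2}\,2^{(a+1)/2}\,\Gamma(\frac{a+1}2)$, and \eqref{eq:Phi} gives $I_{k+2}=I_kc_{k+1}/c_{k+2}$. By the duplication formula and induction, for even $k$,
\[
I_k^2=\frac2{|\tau|}\cdot\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{k+a+1}2)}{\Gamma(\frac k2+1)\,\Gamma(\frac{k+a}2+1)}.
\]
Now use $\Gamma(z+\frac12)/\Gamma(z+1)=z^{-1/2}(1+O(1/z))$. For the even $k\in\{m-1,m\}$, we get $c_mI_k^2/2=1+O(1/p)$. Hence $\omega=1+O(1/p)$.

\subsection{The limit of $u/V$}\label{app:r}

By \eqref{eq:ident},
\[
u=(b|\tau|)^{-1/2}\sqrt{\Gamma(p)/\Gamma(n)}\;x^{a/2}\e^{-x/2}(\mp1)^mL_m^a(x).
\]
Put $D=(x-\mu^+)(x-\mu^-)=4Q/\tau^2$. Then \eqref{eq:V} gives
\begin{equation}\label{eq:rlim}
r(\infty)=\sqrt{\frac{2\pi\,\Gamma(p)}{b\,\Gamma(n)}}\;\lim_{s\to\infty}(\mp1)^mL_m^a(x)\,D^{1/4}E,
\qquad E=x^{a/2}\e^{-x/2}\e^{J}.
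\end{equation}

To compute $J$, define $\theta\ge0$ by $\cosh\theta=1+2\eps y$. Then
\[
x=(\alpha+\beta\e^\theta)(\alpha+\beta\e^{-\theta}),\qquad \sqrt Q=\tau\alpha\beta\sinh\theta,\qquad
\frac{\mathrm dJ}{\mathrm d\theta}=\frac{2\alpha^2\beta^2\sinh^2\theta}x=\alpha\beta\cosh\theta-\frac{\alpha^2+\beta^2}2+\frac{a^2}{2x}.
\]
Integrating from $\theta=0$, we find
\[
J=\alpha\beta\sinh\theta-\frac{\alpha^2+\beta^2}2\,\theta+\frac a2\log\frac{\alpha\e^\theta+\beta}{\alpha+\beta\e^\theta},
\]
and therefore
\[
E=\e^{-\beta^2\theta}\,(\alpha+\beta\e^{-\theta})^a\exp\Bigl\{-\frac{\alpha^2+\beta^2}2-\alpha\beta\e^{-\theta}\Bigr\}.
\]
Write $\Lambda_k=(k_-/\e)^{k_-}$. Stirling's formula reads $\Gamma(k)=\sqrt{2\pi}\,\Lambda_k(1+O(1/k))$.

\paragraph{Upper sign.}
As $s\to\infty$, we have $x\to\infty$ and $\e^\theta\sim x/(\alpha\beta)$. Thus $E\sim x^{-p_-}\sqrt{\Lambda_n\Lambda_p}$, $D^{1/4}\sim x^{1/2}$ and $(-1)^mL_m^a(x)\sim x^{p-1}/\Gamma(p)$. By \eqref{eq:rlim},
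\[
r(\infty)=\sqrt{\frac{2\pi\,\Lambda_n\Lambda_p}{b\,\Gamma(n)\Gamma(p)}}=1+O(1/p).
\]

\paragraph{Lower sign.}
Now $x\to0$ and $\e^\theta\to\alpha/|\beta|$. Thus $E\to(a/\e)^a\sqrt{\Lambda_p/\Lambda_n}$, $D^{1/4}\to\sqrt a$ and $L_m^a(x)\to\Gamma(n)/(\Gamma(p)\,a!)$. By \eqref{eq:rlim},
\[
r(\infty)=\sqrt{\frac{\Gamma(n)\Lambda_p}{b\,\Gamma(p)\Lambda_n}}\cdot\frac{\sqrt{2\pi a}\,(a/\e)^a}{a!}=1+O(1/p+1/a).
\]
This proves \eqref{eq:rinf} in both cases.

\end{document}
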